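\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{The $L^2$ Bonnet-Myers theorem for Ollivier-Ricci curvature of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, the largest diameter of a weighted graph of bounded geometry with Ollivier-Ricci curvature at least $K>0$. As $K\to0$ it has order $\sqrt{K^{-1}\log K^{-1}}$. So the classical bound $2/K$ is far from optimal, but the bound $K^{-1/2}$ suggested by Myers' theorem is false. We apply this to show that the largest mixing time of such a graph is $K^{-1}(\log\log K^{-1}+O(1))$, and that a positively curved unweighted graph of maximum degree $\Delta$ has diameter $O(\Delta^{3/2}\sqrt{\log\Delta})$.
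\end{abstract}

\section{Introduction and statement of results}

By Myers' theorem, a complete $n$-dimensional manifold with Ricci curvature at least $K>0$ has diameter at most $\pi\sqrt{(n-1)/K}$. Its discrete counterpart, due to Ollivier \cite{Oll09} and to Lin, Lu and Yau \cite{LLY}, is
\begin{equation}\label{eq:L1}
\diam(G)\le 2/K .
\end{equation}
Hypercubes attain this bound; see \cite{CKKLMP} for further cases of equality. However, their dimension grows as their curvature tends to zero, so they do not indicate what happens in a fixed dimension.

In \cite{Oll09} Ollivier also obtained a bound of order $K^{-1/2}$, which he called an $L^2$ Bonnet-Myers theorem. It needs an extra hypothesis comparing the random walk at two different times, and the role of dimension in such a theorem is one of the problems in his list \cite[Problem R]{Oll10}. For the Bakry-\'Emery condition $CD(K,n)$, a bound of Myers' order was proved in \cite{LMP}. For Ollivier's curvature, bounded geometry was recently shown to imply polynomial volume growth \cite{BCH,BHM,DLZ}, with the inverse of the smallest transition probability acting as a dimension. This raises the question whether Myers' theorem holds with the same notion of dimension. We are not aware of any earlier general bound of smaller order than \eqref{eq:L1} in this setting.

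In this article $G=(V,E)$ is a finite connected graph with at least two vertices, and $d$ is its combinatorial distance. It carries symmetric weights $w(u,v)\ge0$, where for $u\ne v$ we have $w(u,v)>0$ exactly when $u\sim v$. We allow $w(u,u)>0$. The vertex measure and the random walk are
$$m(u)=\sum_v w(u,v),\qquad P(u,v)=\frac{w(u,v)}{m(u)}.$$
We write $\kappa\ge K$ if every edge has Ollivier-Ricci curvature at least $K$, in the normalisation of \cite{LLY}. For a positive integer $N$, we call $G$ \emph{$N$-bounded} if
$$P(u,v)\ge \frac1N\ \text{ for all }u\sim v,\qquad\text{and}\qquad m(u)\le e^N m(v)\ \text{ for all }u,v\in V.$$
Every unweighted graph of maximum degree $\Delta$ is $\Delta$-bounded.

\medskip\noindent
{\bf Examples.} The $n$-dimensional hypercube is $n$-bounded, with $\kappa=2/n$ and diameter $n$. Hence \eqref{eq:L1} has the right order for $1/N\le K\le1$, and only the range $K\le 1/N$ is of interest.

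Next, for $\ell\le 1/(4K)$, consider the walk $B$ on the path $\{-\ell,\dots,\ell\}$ with
\begin{equation}\label{eq:B}
B(x,x+1)=\frac14-\frac{Kx}2\quad(x<\ell),\qquad B(x,x-1)=\frac14+\frac{Kx}2\quad(x>-\ell),
\end{equation}
which stays put with the remaining probability. It has $\kappa\ge K$, and its positive transition probabilities are at least $1/8$. So without a condition on $m$ we cannot improve the order of \eqref{eq:L1}. The vertex measure of this path has Gaussian decay, and for fixed $N$ the path is $N$-bounded only if $\ell=O(K^{-1/2})$. This agrees with Myers' theorem.

\medskip
In general the answer differs from Myers' by a logarithmic factor. This is our main result.

\begin{theorem}\label{main}
Let $0<K\le1/N$. Every $N$-bounded graph $G$ with $\kappa\ge K$ satisfies
$$\diam(G)\le 6\sqrt{\frac NK\log\frac2{NK}}.$$
Conversely, there is an absolute constant $c>0$ such that, whenever $N\ge2000$ and $0<K\le 1/N$, some $N$-bounded graph $G$ with $\kappa\ge K$ satisfies
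$$\diam(G)\ge c\sqrt{\frac NK\log\frac2{NK}}.$$
\end{theorem}

The upper bound is a short combination of Gaussian concentration with the volume estimate of Ding, Liu and Zhou \cite{DLZ}. We recall the proofs of both ingredients, along with the integer-valuedness of Kantorovich potentials used in the study of idleness functions in \cite{BCLMP}. Most of our work goes into the lower bound, which rests on the following example.

\begin{theorem}\label{spindle}
For every sufficiently small $K>0$ there is a weighted graph $S_K$ of maximum degree at most $8$, with $P\ge1/2000$ on edges and $1/100\le m\le1$, such that
$$\kappa\ge K\qquad\text{and}\qquad\diam(S_K)\ge\frac13\sqrt{\frac1K\log\frac1K}.$$
\end{theorem}

For unweighted graphs, integer-valuedness turns $\kappa>0$ into $\kappa\ge\Delta^{-2}$. Then \eqref{eq:L1} gives a diameter bound of order $\Delta^2$, as used for instance in \cite{Song}. (For regular graphs the bound is linear; see \cite{Brooks}.) Theorem \ref{main} lowers the exponent.

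\begin{corollary}\label{simple}
An unweighted graph $G$ of maximum degree $\Delta$ with positive curvature on every edge satisfies $\diam(G)\le6\Delta^{3/2}\sqrt{\log(2\Delta)}$.
\end{corollary}

Our second application concerns the time $t_{\rm mix}(\varepsilon)$ which the lazy walk $\hat P=(I+P)/2$ needs to come within total variation distance $\varepsilon$ of equilibrium from the worst starting vertex. Path coupling \cite{BD} and \eqref{eq:L1} give $O(K^{-1}\log K^{-1})$. We find the optimal bound, including its leading constant.

\begin{corollary}\label{mixing}
Fix $N$ and $\varepsilon\in(0,1)$. As $K\to0$, all $N$-bounded graphs with $\kappa\ge K$ satisfy
$$t_{\rm mix}(\varepsilon)\le\frac1K\left(\log\log\frac1K+O(1)\right).$$
For $S_K$ this holds with equality for every $\varepsilon$. In particular, the graphs $S_K$ exhibit cutoff.
\end{corollary}

By contrast, M\"unch and Salez \cite{MS} showed that cutoff is impossible for transitive reversible chains of non-negative curvature whose transition probabilities are bounded below.

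Section \ref{defs} fixes notation, and Section \ref{upper} contains the upper bounds on the diameter. We construct $S_K$ in Section \ref{construction} and estimate its curvature in Section \ref{curvature}. Section \ref{products} completes the proof of Theorem \ref{main}, and Section \ref{mixsection} proves Corollary \ref{mixing}. We end with the mean distance and two questions.

\section{Definitions and notation}\label{defs}

Let $\pi$ be the probability measure proportional to $m$, and let $L=P-I$. We write $\mu(f)=\sum_u\mu(u)f(u)$ and $\Lip(f)=\max_{u\sim v}|f(u)-f(v)|$. Note that $|Lf|\le\Lip(f)$.

\begin{definition}
The \emph{Wasserstein distance} $W_1(\mu,\nu)$ is the least value of $\mathbb E\,d(X,Y)$ over all couplings $(X,Y)$ of $\mu$ and $\nu$. For an idleness $p\in[0,1]$, put $\mu_u^p=p\delta_u+(1-p)P(u,\cdot)$. For $u\sim v$ we set
$$\kappa_p(u,v)=1-W_1(\mu_u^p,\mu_v^p),\qquad \kappa(u,v)=\lim_{p\to1}\frac{\kappa_p(u,v)}{1-p}.$$
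\end{definition}

We quote two results. The second is needed only in Sections \ref{mixsection} and \ref{questions}.

\begin{theorem}[Kantorovich duality \cite{Vill}]
For probability measures $\mu,\nu$ on $V$ we have $W_1(\mu,\nu)=\max\{\nu(f)-\mu(f):\Lip(f)\le1\}$.
\end{theorem}

\begin{theorem}[\cite{MS}]\label{tv}
Suppose that $\kappa_{1/2}\ge0$ and $P\ge1/N$ on every edge. Then, for all $u,v\in V$ and all integers $t\ge0$,
$$\|\hat P^t(u,\cdot)-\hat P^t(v,\cdot)\|_{\rm TV}\le d(u,v)\sqrt{\frac{20N}{t+1}}.$$
\end{theorem}

\section{Integer-valued potentials and the upper bound}\label{upper}

The first lemma comes from the rounding argument of \cite{BCLMP}. For weighted versions see also \cite{MW,LY}.

\begin{lemma}[Integer-valuedness]\label{integer}
Let $u\sim v$ and $1/2\le p\le1$. Then $\kappa_p(u,v)=(1-p)\kappa(u,v)$, and
$$\kappa(u,v)=\min\{Lf(u)-Lf(v): f:V\to\mathbb Z,\ \Lip(f)\le1,\ f(v)-f(u)=1\}.$$
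\end{lemma}

\begin{proof}
If $f$ is $1$-Lipschitz, so is $\lfloor f+t\rfloor$, and $f=\int_0^1\lfloor f+t\rfloor\,dt$. Hence some integer-valued $f$ maximises $\mu_v^p(f)-\mu_u^p(f)$. Suppose that $f(v)\le f(u)$, and let $\tilde f=\max\{f,\,f(v)+1-d(v,\cdot)\}$. The function $g=\tilde f-f$ has values in $[0,1]$, with $g(v)=1$ and $g(u)=0$. Thus $\mu_v^p(g)\ge p\ge1-p\ge\mu_u^p(g)$, and $\tilde f$ is a maximiser as well. After at most two such steps we have $f(v)-f(u)=1$. For any $f$ with this property,
$$\mu_v^p(f)-\mu_u^p(f)=1-(1-p)\big(Lf(u)-Lf(v)\big),$$
and both claims follow.
\end{proof}

For the rest of this section let $\kappa\ge K>0$ and $D=\diam(G)$. Applying Lemma \ref{integer} to a distance function and summing along a geodesic gives \eqref{eq:L1}. The lemma also gives $\Lip(\hat Pf)\le(1-K/2)\Lip(f)$. Since $e^{tL}=e^{-2t}e^{2t\hat P}$, it follows that $\Lip(e^{tL}f)\le e^{-Kt}\Lip(f)$.

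The next two lemmas are known. We include their short proofs.

\begin{lemma}[\cite{Sch,JMR}]\label{conc}
If $\Lip(f)\le1$ and $r\ge0$, then $\pi(f\ge\pi(f)+r)\le e^{-Kr^2}$.
\end{lemma}

\begin{proof}
Let $\lambda\geq 0$ and $f_t=\lambda e^{tL}f$. Using reversibility and $(a-b)(e^a-e^b)\le(a-b)^2(e^a+e^b)/2$, we obtain
$$-\frac{d}{dt}\pi(e^{f_t})=\frac12\sum_{u,v}\pi(u)P(u,v)\big(f_t(u)-f_t(v)\big)\big(e^{f_t(u)}-e^{f_t(v)}\big)\le\frac{\lambda^2}2e^{-2Kt}\pi(e^{f_t}).$$
Integration over $t\ge0$ yields $\log\pi(e^{\lambda f})\le\lambda\pi(f)+\lambda^2/(4K)$. Now use Markov's inequality with $\lambda=2Kr$.
\end{proof}

\begin{lemma}[\cite{DLZ}]\label{volume}
If $P\ge1/N$ on every edge, then $|V|\le\binom{D+2N}{2N}$.
\end{lemma}

\begin{proof}
Let $A$ be a non-empty set of vertices, all at distance $r$ from $u$, and write $d_A=d(\cdot,A)$. We show by induction on $r+k$ that, for integers $k\ge0$,
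$$Ld_A(u)\ge1-\frac{k+1}N\quad\Longrightarrow\quad|A|\le\binom{r+k}k.$$
This is clear for $r=0$. Otherwise choose $z\sim u$ with $d_A(z)=r-1$. Let $A'$ consist of the vertices of $A$ at distance $r-1$ from $z$, and let $A''=A\setminus A'$.

We have $d_{A'}\ge d_A$, with equality at $z$. Together with Lemma \ref{integer} this gives $Ld_{A'}(z)\ge Ld_A(z)\ge Ld_A(u)$, so $|A'|\le\binom{r-1+k}k$. If $A''\ne\emptyset$, then $d_{A''}-d_A$ is non-negative, vanishes at $u$ and is at least $1$ at $z$. Therefore
$$1>Ld_{A''}(u)\ge Ld_A(u)+\frac1N\ge1-\frac kN.$$
So $k\ge1$ and $|A''|\le\binom{r+k-1}{k-1}$. Pascal's rule completes the induction.

For $k=2N-1$ the hypothesis always holds. Summing over the spheres around a fixed vertex proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
By Lemma \ref{volume} and \eqref{eq:L1}, every vertex $u$ satisfies
$$\log\frac1{\pi(u)}\le N+\log|V|\le3N+2N\log\Big(1+\frac1{NK}\Big)\le7N\log\frac2{NK}.$$
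If $\Lip(f)\le1$, then Lemma \ref{conc} applied to $\pm f$ gives $K(f(u)-\pi(f))^2\le\log(1/\pi(u))$. Taking $f$ to be the distance from one end of a diameter, we conclude that
\[D\le2\sqrt{\frac{7N}K\log\frac2{NK}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
If $u\sim v$ have degrees $d_u,d_v$, then $d_ud_v\kappa(u,v)$ is an integer by Lemma \ref{integer}. So the upper bound applies with $N=\Delta$ and $K=\Delta^{-2}$.
\end{proof}

\section{Construction of the spindle}\label{construction}

We take the path \eqref{eq:B} with $\ell$ much larger than $K^{-1/2}$ and replace each vertex by a column of vertices. The height of a column is roughly the measure of the vertex it replaces, so the new vertex measure is bounded above and below. The result is a spindle, part of which looks as follows.

\begin{center}
\begin{tikzpicture}[x=0.9cm,y=0.7cm]
\foreach \x/\n in {0/2,1/2,2/2,3/3,4/3,5/3,6/4,7/4}{
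 \foreach \y in {1,...,\n}{\draw (\x,\y)--(\x+1,\y);}
 \foreach \y in {2,...,\n}{\draw (\x,\y)--(\x+1,\y-1);\draw (\x,\y-1)--(\x+1,\y);}}
\draw[very thick] (2,2)--(3,3);
\draw[very thick] (5,3)--(6,4);
\foreach \x/\n in {0/2,1/2,2/2,3/3,4/3,5/3,6/4,7/4,8/4}{
 \draw (\x,1)--(\x,\n);
 \foreach \y in {1,...,\n}{\fill (\x,\y) circle (2pt);}}
\end{tikzpicture}
\end{center}

The difficulty lies at the bold edges, where a new row begins. Its weights must be bounded below from the start, yet the tiny positive curvature must survive. We achieve this by letting the new row borrow a fixed amount of mass from the row beneath it.

From now on, $o(\cdot)$ refers to $K\to0$ and is uniform in all other variables. Put
$$\theta=\frac1{100},\qquad\eta=K^{1/4},\qquad\ell=\left\lfloor\sqrt{\frac{\log(1/K)}{20K}}\right\rfloor.$$
Let $h_x$, $|x|\le\ell$, be the reversible measure of $B$ with $h_{\pm\ell}=3$. Then $h_x=h_{-x}$, and for $0\le x<\ell$,
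$$\log\frac{h_x}{h_{x+1}}=\log\frac{1+2K(x+1)}{1-2Kx}=2K(2x+1)+O(K^2\ell^2).$$
Since $K^2\ell^3\to0$, we obtain
\begin{equation}\label{eq:h}
h_x=3e^{2K(\ell^2-x^2)+o(1)},\qquad3\le h_x\le4K^{-1/10},\qquad|h_x-h_{x+1}|=O(K^{9/10}\ell)=o(\eta).
\end{equation}

\medskip\noindent
{\bf The columns.} Let $\gamma_y=e^{-\eta y^2}$ and $s_y=\gamma_1+\dots+\gamma_y$, with $s_0=0$. For $3\le h\le4K^{-1/10}$, let $n=n(h)$ be the least integer with $s_n\ge h$. Since $\gamma_y=1-o(1)$ for $y\le5K^{-1/10}$, this integer exists and lies in that range. Define
$$c_y(h)=\begin{cases}\min\{s_y,h-\theta\},&0\le y<n,\\ h,&y=n,\end{cases}\qquad\nu_h(y)=c_y(h)-c_{y-1}(h)\quad(1\le y\le n).$$
The measure $\nu_h$ has total mass $h$, and $\nu_h(y)=\gamma_y$ for $y\le n-2$. For the last two rows there are two possibilities:
\begin{align*}
&\nu_h(n-1)=\gamma_{n-1}\ \text{ and }\ \theta\le\nu_h(n)\le\gamma_n,\\
\text{or}\quad&\gamma_{n-1}-\theta\le\nu_h(n-1)\le\gamma_{n-1}\ \text{ and }\ \nu_h(n)=\theta.
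\end{align*}
In both cases $\theta\le\nu_h\le1$, and the ratios $\rho(y)=\nu_h(y+1)/\nu_h(y)$ satisfy
\begin{equation}\label{eq:rho}
\theta\le\rho(y)\le1\quad(1\le y\le n-1),\qquad\rho(y+1)\le e^{-2\eta}\rho(y)\quad(1\le y\le n-2).
\end{equation}

Inside a column we use Barker's chain \cite{Bar} for $\nu_h$. Its conductances are
$$e_h(y)=\frac14\,\frac{\nu_h(y)\nu_h(y+1)}{\nu_h(y)+\nu_h(y+1)}\qquad(1\le y<n),$$
and we put $e_h(y)=0$ for all other $y$. It moves up with probability $a_h(y)=e_h(y)/\nu_h(y)$ and down with probability $b_h(y)=e_h(y-1)/\nu_h(y)$. Thus $a_h(n)=b_h(1)=0$, and
$$a_h(y)=\frac{\rho(y)}{4(1+\rho(y))},\qquad b_h(y+1)=\frac1{4(1+\rho(y))}\qquad(1\le y<n).$$
As $\theta(1-e^{-2\eta})/16\ge\theta\eta/10$, we deduce from \eqref{eq:rho} that
\begin{equation}\label{eq:gaps}
a_h(y)-a_h(y+1)\ge\frac{\theta\eta}{10},\qquad b_h(y+1)-b_h(y)\ge\frac{\theta\eta}{10}\qquad(1\le y<n).
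\end{equation}

\medskip\noindent
{\bf The graph and its weights.} The vertices of $S_K$ are the pairs $(x,y)$ with $|x|\le\ell$ and $1\le y\le n(h_x)$. We call $x$ the column and $y$ the row. Distinct vertices are adjacent if both coordinates differ by at most $1$.

Let $x,x'$ be equal or neighbouring columns, ordered so that $h=h_x\le h'=h_{x'}$. Write $n=n(h)$ and $n'=n(h')$. By \eqref{eq:h}, $n'\in\{n,n+1\}$. Let $\Gamma_{xx'}$ be the $n\times n'$ matrix with
\begin{align*}
\Gamma_{xx'}(y+1,y)&=\frac{e_h(y)}h&&(1\le y<n),\\
\Gamma_{xx'}(y,y+1)&=\frac{e_h(y)}h+\frac{c_y(h)}h-\frac{c_y(h')}{h'}&&(1\le y<n'),
\end{align*}
whose diagonal is chosen so that its first marginal is $\nu_h/h$, and whose other entries vanish. Its second marginal gives the set $\{1,\dots,y\}$, $y<n'$, the mass
$$\frac{c_y(h)}h-\Gamma_{xx'}(y,y+1)+\frac{e_h(y)}h=\frac{c_y(h')}{h'},$$
so this marginal is $\nu_{h'}/h'$. Let $\Gamma_{x'x}$ be the transposed matrix; note that $\Gamma_{xx}$ is symmetric. We define
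$$w\big((x,y),(x',y')\big)=h_xB(x,x')\,\Gamma_{xx'}(y,y').$$
These weights are symmetric, since $B$ is reversible. The marginals of $\Gamma_{xx'}$ show that $m(x,y)=\nu_{h_x}(y)$, and that the column of the walk moves according to $B$.

\medskip\noindent
{\bf The transition probabilities.} For $u=(x,y)$ and a column $x'$ with $|x-x'|\le1$, put
$$a(u,x')=\frac{P(u,(x',y+1))}{B(x,x')},\qquad b(u,x')=\frac{P(u,(x',y-1))}{B(x,x')},$$
where a step to a missing vertex has probability $0$. We call these the \emph{up-} and \emph{down-probabilities} of $u$.

In the notation above, $|c_y(h)-c_y(h')|\le h'-h=o(\eta)$ for $y<n$. Hence, with $h=\min\{h_x,h_{x'}\}$,
\begin{equation}\label{eq:ab}
a(u,x')=\frac{e_h(y)}{\nu_{h_x}(y)}+o(\eta),\qquad b(u,x')=\frac{e_h(y-1)}{\nu_{h_x}(y)}+o(\eta),
\end{equation}
unless the step runs along a bold edge, that is, an edge joining the top vertices of two columns of heights $n$ and $n+1$. For such an edge $h'=s_n+o(\eta)$, so $c_n(h')=h'-\theta$, and its entry in $\Gamma$ equals $\theta/h'$. The corresponding up-probability is therefore $\theta+o(1)$, and the down-probability is $1$.

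By \eqref{eq:ab}, all other up- and down-probabilities to existing vertices lie between $\frac{\theta}{4(1+\theta)}-o(1)$ and $\frac14+o(1)$. In particular the diagonal entries of $\Gamma_{xx'}$ are positive, so $w$ is a valid weight. Since $B(x,x')\ge\frac14-o(1)$, we conclude that
\begin{equation}\label{eq:pmin}
P(u,v)\ge\frac1{2000}\qquad\text{whenever }d(u,v)\le1.
\end{equation}

\section{Curvature of the spindle}\label{curvature}

We first show that the monotonicity \eqref{eq:gaps} persists between different columns, even where a new row begins.

\begin{lemma}\label{monotone}
Let $K$ be sufficiently small and let $u\sim v$ in $S_K$. Let $a,b$ be any up- and down-probabilities of $u$, and let $a',b'$ be any of $v$. Put $g=\theta\eta/20$.
\begin{enumerate}
\item[(i)] If $v$ lies one row above $u$, then $b'\ge b+g$, and either $a'=0$ or $a'\le a-g$.
\item[(ii)] If $u$ and $v$ lie in the same row, then either $a,b,a',b'\le1/3$ or $a=a'=0$.
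\end{enumerate}
\end{lemma}

\begin{proof}
At most four consecutive columns can be reached in one step from $u$ or $v$. By \eqref{eq:h} their masses differ by $o(\eta)$.

Suppose first that they all have the same height $n$, and let $h$ be one of their masses. Their vertex measures are then $\nu_h+o(\eta)$. By \eqref{eq:ab}, the relevant up- and down-probabilities in row $y$ are $a_h(y)+o(\eta)$ and $b_h(y)+o(\eta)$, and the up-probabilities in row $n$ vanish. So (i) follows from \eqref{eq:gaps}, and (ii) from $a_h,b_h\le1/4$.

Otherwise the heights are $n$ and $n+1$, and all the masses are $h+o(\eta)$ with $h=s_n$. Up to errors $o(\eta)$, each of the columns has vertex measure
$$(\gamma_1,\dots,\gamma_{n-1},\gamma_n)\qquad\text{or}\qquad(\gamma_1,\dots,\gamma_{n-1},\gamma_n-\theta,\theta).$$
We insert these into \eqref{eq:ab}. An up-probability in row $n-1$ is either $a_h(n-1)+o(\eta)$, which tends to $\frac18$, or it tends to $\frac{1-\theta}{4(2-\theta)}<\frac18$. A down-probability in row $n$ is either $b_h(n)+o(\eta)$, which tends to $\frac18$, or it tends to one of the larger numbers $\frac1{4(2-\theta)}$ and $\frac1{8(1-\theta)}$. Taking the bold edge into account, we arrive at the following table.
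$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{row}&\text{up-probabilities}&\text{down-probabilities}\\\hline
y\le n-2&a_h(y)+o(\eta)&b_h(y)+o(\eta)\\
n-1&\text{in }[\frac19,\ a_h(n-1)+o(\eta)]&b_h(n-1)+o(\eta)\\
n&\text{in }[0,\ 2\theta]&\text{in }[b_h(n)-o(\eta),\ \frac17]\\
n+1&0&\text{in }[\frac15,\ 1]
\end{array}
$$
Both claims follow from this table and \eqref{eq:gaps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spindle}]
The degrees of $S_K$ are at most $8$, we have $\theta\le m\le1$, and \eqref{eq:pmin} bounds $P$ from below. An edge changes the column by at most $1$, so
$$\diam(S_K)\ge2\ell\ge\tfrac13\sqrt{K^{-1}\log K^{-1}}.$$
By Lemma \ref{integer} and Kantorovich duality, it remains to show that
\begin{equation}\label{eq:goal}
W_1\big(P(u,\cdot),P(v,\cdot)\big)\le1-K\qquad\text{for all }u\sim v.
\end{equation}

Let $x\le x'$ be the columns of $u$ and $v$, and let $y$ be the lower of their rows. The vertices $(x,y)$ and $(x',y)$ exist and lie within distance $1$ of both $u$ and $v$. By \eqref{eq:pmin}, both $P(u,\cdot)$ and $P(v,\cdot)$ dominate the measure
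$$\zeta=\frac K2\big(\delta_{(x,y)}+\delta_{(x',y)}\big).$$
We leave this mass in place. To prove \eqref{eq:goal}, it suffices to couple
$$\frac{P(u,\cdot)-\zeta}{1-K}\qquad\text{and}\qquad\frac{P(v,\cdot)-\zeta}{1-K}$$
so that both coordinates always differ by at most $1$. Write samples of these two measures as $u+(J,S)$ and $v+(J',S')$, with $J,S,J',S'\in\{-1,0,1\}$.

We couple the columns first. If $x=x'$, then $J$ and $J'$ have the same law, and we take $J=J'$. If $x'=x+1$, then \eqref{eq:B} gives
$$B(x,x')-\frac K2\ge B(x',x'+1),\qquad B(x',x)-\frac K2\ge B(x,x-1),$$
where steps beyond $\pm\ell$ have probability $0$. This says that $\mathbb P(J=1)\ge\mathbb P(J'=1)$ and $\mathbb P(J'=-1)\ge\mathbb P(J=-1)$. So we can arrange $J'\le J$, and the new columns differ by $1+J'-J\in\{-1,0,1\}$.

Given $(J,J')$, we now couple the law of $S$ conditional on $J$ with the law of $S'$ conditional on $J'$. Removing $\zeta$ changes each up- and down-probability by $O(K)=o(g)$, and those which were zero remain zero.

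If the rows of $u$ and $v$ differ, then by Lemma \ref{monotone}(i) the vertical step of the upper vertex is stochastically smaller than that of the lower vertex. Under the monotone coupling the new rows differ by $1$, $0$ or $-1$. If the rows agree, Lemma \ref{monotone}(ii) shows that the conditional laws satisfy
$$\mathbb P(S=1)+\mathbb P(S'=-1)\le1,\qquad\mathbb P(S=-1)+\mathbb P(S'=1)\le1.$$
So the monotone coupling has $|S-S'|\le1$. This proves \eqref{eq:goal}.
\end{proof}

\begin{rem}\label{twins}
The vertex measure can be made arbitrarily close to constant. For an integer $T\ge1$, replace each vertex $u$ by a clique of $\lceil Tm(u)\rceil$ copies, and let the walk choose a uniformly random copy of its target. Copies of one vertex have the same transition law, and the coupling above lifts, so $\kappa\ge K$ still holds. Now $\max m/\min m\le1+100/T$, and $P\ge1/(2000T)$ on edges.
\end{rem}

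\section{Application to Cartesian powers}\label{products}

We give the Cartesian power $G^n$ the walk which chooses a coordinate uniformly at random and moves it according to $P$. This walk is reversible for the product measure. The following tensorisation property is standard; compare \cite{Oll09,LLY}.

\begin{lemma}\label{power}
If $G$ has $\kappa\ge K$, then $G^n$ has $\kappa\ge K/n$.
\end{lemma}

\begin{proof}
The Laplacian of $G^n$ is $\frac1n\sum_iL_i$, where $L_i$ acts on the $i$-th coordinate. Let $u\sim v$ differ in coordinate $j$, and let $f$ be as in Lemma \ref{integer}. Then $L_jf(u)-L_jf(v)\ge K$. For $i\ne j$, making the same move in coordinate $i$ keeps $u$ and $v$ adjacent, so $L_if(u)-L_if(v)\ge0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Choose $K_0\in(0,1)$ such that Theorem \ref{spindle} holds for all parameters up to $K_0$. If $K_0<NK\le1$, the $N$-dimensional hypercube has the required properties, because then $\frac NK\log\frac2{NK}\le\frac{N^2}{K_0}\log\frac2{K_0}$.

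If $NK\le K_0$, let $n=\lfloor N/2000\rfloor\ge N/4000$ and $G=(S_{nK})^n$. Its transition probabilities on edges are at least $1/(2000n)\ge1/N$, and its vertex measure varies by a factor of at most $100^n\le e^N$. Lemma \ref{power} gives $\kappa\ge K$. Finally,
\[\diam(G)\ge\frac n3\sqrt{\frac1{nK}\log\frac1{nK}}\ge\frac1{200}\sqrt{\frac NK\log\frac2{NK}}.\qedhere\]
\end{proof}

\section{Application to mixing times}\label{mixsection}

Let $G$ be $N$-bounded with $\kappa\ge K$. By Lemma \ref{integer}, $s$ lazy steps contract $W_1$ by the factor $(1-K/2)^s$. Applying Theorem \ref{tv} to the next $t$ steps gives
\begin{equation}\label{eq:tv}
\|\hat P^{s+t}(u,\cdot)-\hat P^{s+t}(v,\cdot)\|_{\rm TV}\le\Big(1-\frac K2\Big)^sd(u,v)\sqrt{\frac{20N}{t+1}}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{mixing}]
Take $t=\lceil1/K\rceil$. By Theorem \ref{main}, the right-hand side of \eqref{eq:tv} is at most $27Ne^{-Ks/2}\sqrt{\log(2/K)}$. This is at most $\varepsilon$ as soon as
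$$Ks\ge\log\log(2/K)+2\log(27N/\varepsilon).$$
Averaging $v$ over $\pi$ proves the upper bound.

For the lower bound, let $\xi_t$ be the column of the lazy walk on $S_K$, started in column $x_0=\lfloor\ell/2\rfloor$. Fix $A\ge1$ and put $r=A/\sqrt K$, so that $r=o(x_0)$. The column has mean zero under $\pi$. By Lemma \ref{conc}, the columns $x>r$ therefore have total $\pi$-measure at most $e^{-A^2}$.

Let $\tau$ be the first time at which $\xi_t\le r$ or $\xi_t=\ell$. The event $\xi_\tau=\ell$ requires $\xi$ to reach $\ell$ before $0$. By \eqref{eq:h}, the resistances $R_x=1/(h_xB(x,x+1))$ are proportional to $e^{2Kx^2+o(1)}$. Since $K\ell^2\to\infty$, the gambler's ruin formula gives
$$\mathbb P(\xi_\tau=\ell)\le\frac{R_0+\dots+R_{x_0-1}}{R_0+\dots+R_{\ell-1}}=o(1).$$

Write $q=1-K/2$. Before time $\tau$ we have $\mathbb E[\xi_{t+1}\mid\xi_t]=q\xi_t$. Hence $Z_t=q^{-(t\wedge\tau)}\xi_{t\wedge\tau}$ is a martingale, and its variance is at most $\sum_{s=1}^tq^{-2s}\le2q^{-2t}/K$. Let $T$ be the largest integer with $q^{-T}\le x_0/(2r)$. If $\tau\le T$ and $\xi_\tau\le r$, then $Z_T\le x_0/2$. By Chebyshev's inequality, this has probability at most $2/(Kr^2)=2/A^2$.

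So at time $T$ the walk is at total variation distance at least $1-2A^{-2}-e^{-A^2}-o(1)$ from $\pi$. This exceeds $\varepsilon$ if $A$ is large enough. Since $x_0\sqrt K$ has order $\sqrt{\log(1/K)}$, we have $T=K^{-1}(\log\log K^{-1}+O(1))$, as required.
\end{proof}

\section{The mean distance and some open questions}\label{questions}

The logarithm in Theorem \ref{main} is caused by a small proportion of the vertices. On average, Myers' bound holds.

\begin{theorem}
There is an absolute constant $C$ such that every $N$-bounded graph with $\kappa\ge K>0$ satisfies
$$\sum_{u,v}\pi(u)\pi(v)\,d(u,v)\le C\sqrt{N/K}.$$
\end{theorem}

\begin{proof}
Let $D_t$ be the expected displacement of the stationary lazy walk after $t$ steps. By reversibility,
$$D_{t+1}-D_t=\frac12\sum_{u,v,z}\pi(u)\hat P(u,v)\big(\hat P^t(v,z)-\hat P^t(u,z)\big)\big(d(u,z)-d(v,z)\big).$$
By \eqref{eq:tv}, this is at most $(1-K/2)^{\lfloor t/2\rfloor}\sqrt{40N/(t+1)}$. The sum of these bounds over $t\ge0$ is $O(\sqrt{N/K})$, and $D_t$ converges to the mean distance.
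\end{proof}

Our examples are weighted, and we do not claim that Corollary \ref{simple} is sharp. Can the logarithm in Theorem \ref{main} be removed for unweighted graphs? By the argument of Section \ref{upper}, this would follow from the conjecture of Gamlath, Liu, Lu and Yuan \cite{GLLY} that a positively curved graph of maximum degree $\Delta$ has at most $C^\Delta$ vertices.

Remark \ref{twins} shows that Myers' bound fails for vertex measures arbitrarily close to a constant. Our construction does use the strict log-concavity in \eqref{eq:rho}, and we do not know whether the bound holds when $m$ is exactly constant.

\end{document}
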